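\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Constant scalar curvature]{Rigidity of Shrinking Ricci Flows with Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 53C21, 53C25.}
\keywords{Ricci flow, Ricci soliton, constant scalar curvature, neck, rigidity.}

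\begin{abstract}
We study complete solutions of $\partial_\tau g=g-2\Ric$, $\tau\ge0$, whose scalar curvature is a constant $R$. Every shrinking gradient Ricci soliton with constant scalar curvature generates such a flow. Li, Ou, Qu and Wu showed that a five-dimensional shrinker with $R=1$ is a finite quotient of $\Sp^2(\sqrt2)\times\R^3$, and rigidity of shrinkers with $R<2$ is now known in all dimensions. We prove that the soliton equation is not needed. In any dimension, and with no curvature bound, a flow with $0<R<2$ is covered by the product of a round $\Sp^2$ or $\Sp^3$ and a Ricci-flat manifold. For arbitrary $R$, we prove that a single neck modelled on $N\times\R^m$ forces the flow to split, provided the Einstein manifold $N$ avoids two Lichnerowicz eigenvalues. In particular, Cao's conjecture holds for every shrinker that converges to $\Sp^k\times\R^m$ or to $\Sp^2\times\Sp^2\times\R^m$ along one sequence of points.
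\end{abstract}
\maketitle

\section{Introduction}

A complete connected Riemannian manifold $(M^n,g)$ with a function $f$ is a shrinking gradient Ricci soliton, or shrinker, if
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\tfrac12g.
\end{equation}
It is rigid if it is a finite quotient of $N^k\times\R^{n-k}$ with $\Ric_N=\frac12g_N$. The scalar curvature is then $k/2$. Huai-Dong Cao proposed the converse; see \cite{Cheng-Zhou}.

\smallskip
\noindent{\bf Conjecture}: Every shrinker with constant scalar curvature is rigid.
\smallskip

Petersen and Wylie \cite{PW} proved this for radially flat shrinkers. Fern\'andez-L\'opez and Garc\'\i a-R\'\i o \cite{FR} showed that $2R$ is an integer different from $1$, and settled $R=\frac{n-1}2$. Dimension four is due to Cheng and Zhou \cite{Cheng-Zhou}. Li, Ou, Qu and Wu completed dimension five by treating $R=\frac32$ in \cite{LOQW1} and $R=1$ in \cite{LOQW2}.

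In higher dimensions the conjecture holds for K\"ahler shrinkers \cite{Kahler}, and whenever the minimum set of $f$ is totally geodesic \cite{LLOQWZ}. Using the latter result, Hor\'acio \cite{Horacio} proved it for $R=1$ and $R=\frac32$ in all dimensions, and for $R=2$ under a Weyl pinching condition. Li, Qu and Wu \cite{LQW} proved it for shrinkers that converge at infinity to $\Sp^{n-2}\times\R^2$ and satisfy $f\,\Ric\ge\nabla_{\nabla f}\Ric$ outside a compact set.

These results rest on the potential function. Here we work without one. If $\phi_\tau$ is the flow of $\nabla f$ on a shrinker, then $g(\tau)=\phi_\tau^*g$ solves
\begin{equation}\label{flow}
\partial_\tau g=g-2\Ric,\qquad \tau\in[0,\infty).
\end{equation}
By a \emph{flow with constant scalar curvature} we mean any smooth solution of \eqref{flow} on a connected manifold, with complete time slices, for which $R$ is constant in space and time. Equivalently, $\tilde g(t)=|t|\,g(-\log|t|)$ is a complete Ricci flow on $[-1,0)$ with scalar curvature $R/|t|$. We assume no bound on $|\Rm|$, no noncollapsing, and no extension to earlier times. Our first result is the following.

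\begin{theorem}\label{main}
Let $(M^n,g(\tau))$ be a flow with constant scalar curvature $0<R<2$. Then $R=k/2$ with $k\in\{2,3\}$, and for all $\tau\ge0$ the universal cover is
\[
\Sp^k\bigl(\sqrt{2(k-1)}\bigr)\times(Y^{n-k},e^\tau g_Y),
\]
where $g_Y$ is a fixed complete Ricci-flat metric.
\end{theorem}

Every such product satisfies the hypotheses. The factor $Y$ is Euclidean if $n-k\le3$, and also if the flow comes from a shrinker. Thus the main theorems of \cite{LOQW1,LOQW2} hold without the soliton equation, and \cite[Corollary 1.3]{Horacio} is the self-similar case of Theorem~\ref{main}. Our proof uses none of these results.

The second result concerns all values of $R$. Let $N^k$ be a closed connected manifold with $\Ric_N=\frac12g_N$. Put $\mathcal Lh=\Delta h+2\Rm(h)$, where $\Rm(h)_{pq}=R_{prqs}h_{rs}$. We call $N$ \emph{nonresonant} if neither $0$ nor $-\frac12$ is an eigenvalue of $\mathcal L$ on trace-free, divergence-free symmetric two-tensors (TT tensors). Stability is not required: both the spherical space forms and $\Sp^2\times\Sp^2$ are nonresonant (Lemma~\ref{examples}).

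Let $\B_r\subset\R^{n-k}$ be the ball of radius $r$. A point $x$ is the center of an \emph{$\eps$-neck modelled on $N$} at time $\tau$ if there is an embedding $\psi:N\times\B_{1/\eps}\to M$ with $x\in\psi(N\times\{0\})$ and
\[
\|\psi^*g(\tau)-(g_N+g_{\R^{n-k}})\|_{C^{[1/\eps]}}<\eps.
\]

\begin{theorem}\label{neck}
Let $N^k$ be nonresonant and $n>k$. There is $\eps=\eps(N,n)>0$ with the following property. Let $(M^n,g(\tau))$ be a flow with constant scalar curvature $k/2$ that contains an $\eps$-neck modelled on $N$ at some time $\tau_0\ge1$. Then for all $\tau\ge0$ its universal cover is $\widetilde N\times(Y,e^\tau g_Y)$, where $g_Y$ is a fixed complete Ricci-flat metric.
\end{theorem}

\begin{corollary}\label{shrinker}
Let $(M^n,g,f)$ be a shrinker with constant scalar curvature $k/2$, where $0<k<n$.

\noindent{\rm(i)} If $M$ contains an $\eps(N,n)$-neck modelled on a nonresonant $N^k$, then $M$ is a finite quotient of $\widetilde N\times\R^{n-k}$.

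\noindent{\rm(ii)} If $M$ has bounded curvature and is not rigid, then some pointed limit of $M$ is $N\times\R^{n-k}$, where $N$ is a closed Einstein manifold that is resonant.
\end{corollary}

Part (i) removes the differential inequality from \cite{LQW}, allows every $k$, and needs convergence along only one sequence. The neck may lie anywhere. This distinguishes it from the cylinder rigidity theorems of \cite{CM,Bamler-Lai}, where closeness is assumed near the center of the shrinker, or at all times. Without constant scalar curvature a distant neck does not force rigidity, as the shrinker of \cite{BCCD} shows. We do not prove Cao's conjecture in full: our method leaves open the case where the cross-section at infinity is resonant or singular.

The argument is divided into three parts. Section~\ref{sec:existence} produces a neck when $R<2$, by reduced volume and dimension reduction. Section~\ref{sec:decay} shows that a nonresonant neck persists, and that its deviation from a product decays faster than any exponential. The key is a quadratic constraint that constant scalar curvature imposes on linearized solutions. Section~\ref{sec:rigidity} constructs a map onto a Ricci-flat base, and a weighted estimate for its Bochner formula gives $\nabla\Ric=0$.

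Several ideas are borrowed. Normalizing a curvature defect, and excluding a twisting mode by Stokes' theorem, follow \cite[Section 4]{LOQW2}. The square identity \eqref{square} is that of \cite{LLOQWZ}. The use of $[\Rm,Q]$ is modelled on Kotschwar \cite{Kot-hol}, and Section~\ref{sec:existence} adapts arguments of Naber \cite{Naber}. For shrinkers asymptotic to a round cylinder to infinite order, unique continuation was proved by Kotschwar and Wang \cite{KW} by a different method.

\section{Preliminaries}\label{sec:prelim}

This section collects the basic identities and the results we quote. Our sign convention is $\Ric_{qs}=R_{pqps}$, so that $[\nabla_p,\nabla_q]\xi_r=R_{pqrs}\xi_s$. Repeated indices are summed.

Let $g(\tau)$ be a flow with constant scalar curvature $k/2>0$. For now $k$ is a real number. Put
\[
m=n-k,\qquad H=g-2\Ric=\partial_\tau g.
\]
Let $D_\tau$ be the time derivative in orthonormal frames evolving by $\partial_\tau e=-\frac12He$. The equation $\partial_\tau R=\Delta R+2|\Ric|^2-R$ gives $|\Ric|^2=k/4$. Together with the Bianchi identity and the evolution of $\Ric$, this yields
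\begin{equation}\label{basic}
\tr H=|H|^2=m,\qquad \dv H=0,\qquad D_\tau H=\Delta H+2\Rm(H).
\end{equation}
Hence $g(\tau)\le e^{\sqrt m|\tau-\tau'|}g(\tau')$, and the measure $d\mu=e^{-m\tau/2}dV_{g(\tau)}$ is independent of $\tau$. When $H$ is viewed as an endomorphism, $D_\tau H=\partial_\tau H$. If $m=0$ the flow is a fixed Einstein metric, so we assume $m>0$.

We freely use Shi's local estimates, Hamilton's compactness theorem, and uniqueness of complete flows with bounded curvature \cite{Shi,Hamilton,Chen-Zhu}. We also need the following four results.

\begin{theorem}[Kotschwar \cite{Kot-an}]\label{analytic}
Every time slice of a smooth Ricci flow, other than the initial one, is real-analytic in normal coordinates.
\end{theorem}

\begin{theorem}[Koiso; see {\cite[Chapter 12]{Besse}}]\label{koiso}
If $\mathcal L$ has no kernel on the TT tensors of $N$, then every metric on $N$ with $\Ric=\frac12g$ that is sufficiently close to $g_N$ is isometric to $g_N$.
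\end{theorem}

\begin{theorem}[Cheeger--Colding \cite{CC}, Cheeger--Naber \cite{CN}]\label{limits}
Let $X$ be a noncollapsed pointed Gromov--Hausdorff limit of complete $n$-manifolds with uniformly bounded Ricci curvature. Then volumes of balls converge. The set of regular points, those with a Euclidean tangent cone, is open and connected, and its intrinsic distance is that of $X$. Its complement has Hausdorff dimension at most $n-4$. If $X$ has a singular point, then some iterated tangent cone is $\R^{n-q}\times C(\Sigma)$ with $q\ge4$, where $C(\Sigma)$ is singular exactly at its vertex.
\end{theorem}

For a Ricci flow $\tilde g(t)$ and a base point $(x,t_0)$, the reduced distance is
\[
\ell(y,t)=\frac1{2\sqrt{t_0-t}}\inf_c\int_t^{t_0}\sqrt{t_0-t'}\,\bigl(R_{\tilde g}+|\dot c|^2\bigr)\,dt',
\]
where $c(t)=y$ and $c(t_0)=x$. Put $v=(4\pi(t_0-t))^{-n/2}e^{-\ell}$ and $\mathcal V(t)=\int_Mv\,dV_t$.

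\begin{theorem}[Perelman \cite{Perelman}, Ye \cite{Ye}]\label{reduced}
Suppose $\tilde g(t)$ is complete, with bounded Ricci curvature on compact time intervals. Then $\ell$ is locally Lipschitz and satisfies, almost everywhere,
\begin{equation}\label{HJ}
-2\partial_t\ell+|\nabla\ell|^2-R_{\tilde g}+\ell/(t_0-t)=0.
\end{equation}
The function $\mathcal V$ is nondecreasing and at most $1$. The distribution $(\partial_t+\Delta-R_{\tilde g})v$ is a nonnegative measure, of mass at most $\mathcal V(t_2)-\mathcal V(t_1)$ on $M\times(t_1,t_2)$.
\end{theorem}

We next record some spectral facts about $N$. Its fundamental group is finite, so it has no harmonic one-forms. By Lichnerowicz, the nonzero eigenvalues of $-\Delta$ on functions exceed $\frac12$. For a coclosed one-form $\xi$,
\[
\int_N\la d^*d\xi-\xi,\xi\ra=\frac12\int_N|\nabla_i\xi_j+\nabla_j\xi_i|^2\ge0.
\]
Hence the eigenvalues of $dd^*$ on exact two-forms are at least $1$.

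\begin{lemma}\label{examples}
Spherical space forms and $\Sp^2(\sqrt2)\times\Sp^2(\sqrt2)$ are nonresonant.
\end{lemma}
\begin{proof}
Let $N$ have constant curvature $c=1/(2k-2)$ and let $h$ be TT. Then $\Rm(h)=-ch$ and $\int\nabla_lh_{ij}\nabla_jh_{il}=-kc\int|h|^2$. The total symmetrization of $\nabla h$ has nonnegative squared norm, so $\int|\nabla h|^2\ge2kc\int|h|^2$. Thus $\mathcal L\le-\frac{k+1}{k-1}$ on TT tensors.

On the product, the eigenvalues of the Lichnerowicz Laplacian $1-\mathcal L$ are sums of two numbers $l(l+1)/2$, so they are integers. The kernel of $\mathcal L$ consists of the tensors $(u_1+u_2)g_1+(v_1+v_2)g_2$, with $u_a,v_a$ first spherical harmonics of the $a$-th factor. Zero divergence gives $u_1=v_2=0$, and zero trace then gives $u_2=v_1=0$.
\end{proof}

The Ricci bound replaces a global curvature bound, by the next two standard lemmas.

\begin{lemma}\label{epsreg}
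There is $\eta=\eta(n)>0$ with the following property. If $\tau\ge1$, $r\le\eta$ and $\vol B_\tau(x,r)\ge(1-\eta)\omega_nr^n$, then $|\Rm|\le(\eta r)^{-2}$ on $B_\tau(x,\eta r)\times[\tau-\eta^2r^2,\tau+\eta^2r^2]$.
\end{lemma}
\begin{proof}
Take counterexamples with $\eta\to0$. Parabolic point picking gives points, at distance $o(r)$ from $x$ and time $\tau+o(r^2)$, where $b=|\Rm|\ge(\eta r)^{-2}$, and such that $|\Rm|\le4b$ on the backward parabolic neighborhood of radius $(\eta b)^{-1/2}$. By Bishop--Gromov, all balls of radius at most $r$ about these points have volume ratio $1-o(1)$. Rescaling by $b$ gives a complete nonflat Ricci-flat limit whose balls have Euclidean volume. This is impossible.
\end{proof}

\begin{lemma}\label{forward}
Given $N$, $n$ and $\delta>0$, there is $\eps>0$ with the following property. If $\psi$ is an $\eps$-neck at time $\tau_0\ge1$, then $\psi^*g(\tau_0+\sigma)$ is $\delta$-close to $g_N+e^\sigma g_{\R^m}$ in $C^{[1/\delta]}(N\times\B_{1/\delta})$ for $0\le\sigma\le1/\delta$.
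\end{lemma}
\begin{proof}
Consider a sequence with $\eps\to0$. Lemma~\ref{epsreg} bounds the curvature on exhausting subsets of the necks for $|\sigma|\le\sigma_0(N,n)$. Any smooth subsequential limit is a complete flow of bounded curvature starting from the product. By uniqueness it is $g_N+e^\sigma g_{\R^m}$ on $[0,\sigma_0]$. Its final slice is isometric to the initial one, so the argument can be repeated.
\end{proof}

\section{Existence of necks}\label{sec:existence}

The aim of this section is the following statement.

\begin{proposition}\label{existence}
Let $g(\tau)$ be a flow with constant scalar curvature $k/2>0$. Then $k$ is an integer and $k\ge2$. Suppose that $k<4$, or that $|\Rm|$ is bounded on $M\times[0,\infty)$. Then there is a closed Einstein manifold $N^k$ such that, for every $\eps>0$, the flow contains an $\eps$-neck modelled on $N$ at some time $\tau\ge1$.
\end{proposition}

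Throughout the section we use the Ricci flow $\tilde g(t)$, with distance $d_t$. It has scalar curvature $k/(2|t|)$ and $|\Ric|=\sqrt k/(2|t|)$.

\subsection{Noncollapsing and limit flows}

For any base point $(x,t_0)$ and $t\le2t_0$, we have
\begin{equation}\label{lbounds}
0\le\ell\le C\Bigl(1+\frac{d_t(x,\cdot)^2}{|t|}\Bigr),\qquad
|t|\bigl(|\nabla\ell|^2+|\partial_t\ell|\bigr)\le C(1+\ell).
\end{equation}
The first bound comes from a path that moves only during $[t,t/2]$. For the second, put $\sigma=t_0-t'$. Since $\nabla R_{\tilde g}=0$, a minimizing path satisfies $\frac d{d\sigma}(\sigma|\dot c|^2)=-2\sigma\Ric(\dot c,\dot c)$. So $\sigma|\dot c|^2$ changes by a bounded factor when $\sigma$ is halved, which gives $|t||\nabla\ell|^2\le C\ell$. Equation \eqref{HJ} then bounds $\partial_t\ell$.

Fix $x_0\in M$. Suppose $0<\sigma\le\frac14$, $d_{-\sigma}(x,x_0)\le\sigma^{1/4}$ and $t_0=-\sigma$. Going backward in time, travel from $x$ to $x_0$ during $[-2\sigma,-\sigma]$, wait until time $-\frac12$, and then move to any point of $B_{-1}(x_0,1)$. This gives $\ell(\cdot,-1)\le C$ on that ball. Hence $\mathcal V$ is bounded below, independently of $x$ and $\sigma$. On the other hand, $\ell(\cdot,-2\sigma)\ge C^{-1}d_{-\sigma}(x,\cdot)^2/\sigma$. Volume comparison now gives a constant $\kappa>0$ with
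\begin{equation}\label{noncollapse}
\vol B_{-\sigma}(x,\sqrt\sigma)\ge\kappa\sigma^{n/2}.
\end{equation}

Let $\mathcal X$ be the class of pointed Gromov--Hausdorff limits $(X,d_t)_{t<0}$ of
\[
\bigl(M,\sigma_\nu^{-1}\tilde g(\sigma_\nu t),x_\nu\bigr),\qquad
\sigma_\nu\to0,\quad \sigma_\nu^{-1/4}d_{-\sigma_\nu}(x_\nu,x_0)\to0.
\]
The metrics are uniformly bi-Lipschitz on compact time intervals, so along a subsequence all time slices converge on one space $X$. The limits are noncollapsed by \eqref{noncollapse}. The class $\mathcal X$ is closed under change of base point and parabolic rescaling. By a diagonal argument it is closed under pointed limits.

Let $\mathcal R\subset X\times(-\infty,0)$ be the set of regular points of the time slices. By volume convergence and Lemma~\ref{epsreg}, $\mathcal R$ is open and carries a smooth Ricci flow, and the convergence is smooth on $\mathcal R$. For the same reason, convergence within $\mathcal X$ is smooth on the regular set of the limit.

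\begin{lemma}\label{potential}
For every $X\in\mathcal X$ there are a pointed limit $X'$ of parabolic blow-ups of $X$ and a time-independent locally Lipschitz function $\Phi$ on $X'$ such that, on the regular set of $X'$,
\[
|\nabla\Phi|^2=\Phi,\qquad \nabla^2\Phi=\tfrac12\tilde g-|t|\Ric.
\]
\end{lemma}
\begin{proof}
On the rescaled flows converging to $X$, take the reduced distances based at $(x_\nu,-1/\nu)$. Along a subsequence, the reduced volumes converge pointwise on $[-1,0)$ to a bounded monotone function. This function has a limit as $t\uparrow0$. Let $X'$ be a limit of blow-ups of $X$ at its base point. Choose a diagonal sequence of smooth flows converging to $X'$, whose base times tend to $0$ and whose reduced volumes tend to a constant function on $(-\infty,0)$.

By \eqref{lbounds}, the reduced distances subconverge locally uniformly to a locally Lipschitz function $f$. By Theorem~\ref{reduced}, $(4\pi|t|)^{-n/2}e^{-f}$ is a weak, hence smooth, solution of the conjugate heat equation on $\mathcal R$. As a value function, $\ell$ solves \eqref{HJ} in the viscosity sense. So $f$ solves \eqref{HJ} on $\mathcal R$, with $t_0=0$. The two equations combine to
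\[
|t|(2\Delta f-|\nabla f|^2+R_{\tilde g})+f-n=0.
\]
Perelman's pointwise identity \cite[Proposition 9.1]{Perelman} then gives $\Ric+\nabla^2f=\tilde g/(2|t|)$. Substituting its trace in the two equations, we find
\[
\partial_tf=|\nabla f|^2=(f-k/2)/|t|.
\]
Thus $\Phi=|t|(f-k/2)$ satisfies the stated identities and $\partial_t\Phi=0$ on $\mathcal R$. Since $\mathcal R$ has full measure and $\Phi$ is locally Lipschitz, $\Phi$ is independent of $t$.
\end{proof}

\subsection{Maximal splitting}

\begin{proof}[Proof of Proposition~\ref{existence}]
Let $j\ge0$ be the largest integer for which some $X\in\mathcal X$ carries time-independent $1$-Lipschitz functions $u_1,\dots,u_j$ whose gradients are orthonormal and parallel on every time slice of $\mathcal R$. Such functions pass to rescalings and limits. So we may assume that $X$ also carries the function $\Phi$ of Lemma~\ref{potential}.

Since $\Ric(\nabla u_a)=0$, the function $2\la\nabla\Phi,\nabla u_a\ra-u_a$ has zero space and time derivatives on the connected set $\mathcal R$. After adding a constant to $u_a$, it vanishes. Then $\Psi=\Phi-\frac14\sum u_a^2$ satisfies
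\[
\nabla\Psi\perp\nabla u_a,\qquad|\nabla\Psi|^2=\Psi,\qquad
2\nabla^2\Psi=\tilde g-2|t|\Ric-\sum du_a^2 .
\]
Suppose $\Psi(y_\nu)\to\infty$. On bounded neighborhoods of $y_\nu$, the functions $2\sqrt\Psi-2\sqrt{\Psi(y_\nu)}$ are $1$-Lipschitz, with unit gradient and Hessian tending to zero. In a limit based at $y_\nu$ they give a further function $u_{j+1}$, contrary to the choice of $j$. Hence $\Psi$ is bounded.

At time $-1$ we have $\dv(\Psi^p\nabla\Psi)=(p+\frac{m-j}2)\Psi^p$. Multiply by $\varphi=e^{-Cd(x,\cdot)}$, with $C$ so large that $\varphi$ is integrable. We may integrate by parts, because the singular set has zero $(n-1)$-dimensional measure. This gives
\[
\Bigl(p+\frac{m-j}2\Bigr)\int\varphi\Psi^p\le C\sup\sqrt\Psi\int\varphi\Psi^p.
\]
Taking $p$ large, we get $\Psi=0$. Therefore $m=j$, and $\Ric=\tilde g/(2|t|)$ on the parallel distribution orthogonal to the $\nabla u_a$. That distribution has rank $k$, so $k$ is an integer and $k\ne1$.

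We claim that $X$ is smooth. This is clear if the curvature is bounded. If $k\le3$, the Ricci tensor determines the curvature on $\mathcal R$, so $|\Rm|\le C/|t|$ there. Suppose there is a singular point, and take the cone $\R^{n-q}\times C(\Sigma)$ of Theorem~\ref{limits}. Its regular part is flat, so $\Sigma=\Sp^{q-1}/\Gamma$ with $\Gamma$ acting freely. It also carries $m\ge n-3>n-q$ independent parallel vector fields, so $\Gamma$ fixes a nonzero vector of $\R^q$. Then $\Gamma$ is trivial and the cone is smooth, a contradiction.

The functions $u_a$ now split $(X,d_{-1})$ as $N\times\R^m$ with $\Ric_N=\frac12g_N$. By Myers' theorem $N$ is closed. Smooth convergence to $X$ provides the necks.
\end{proof}

\section{Decay of the splitting defect}\label{sec:decay}

From now on $N$ is a fixed nonresonant manifold, and all necks are modelled on $N$.

\subsection{The defect and its evolution}

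On a neck, $H$ has $m$ eigenvalues near $1$ and $k$ eigenvalues near $0$. Let $Q$ be the spectral projector for the first group. We use orthonormal frames in which $i,j,l$ refer to $\ker Q$ and $\alpha,\beta,\gamma$ refer to $\operatorname{im}Q$, while $p,q$ are arbitrary. Put
\[
S=H-Q,\qquad E_{pq}=[\Rm(e_p,e_q),Q],\qquad Z=(S,\nabla H,E).
\]
The components of $E$ are, up to sign, the $R_{pqi\alpha}$. By the first Bianchi identity they determine every curvature component that has indices of both types. The tensor $S$ is block diagonal, and $\nabla_pQ$ is off-diagonal. We write
\[
U_{ij}=S_{ij},\quad V_{\alpha\beta}=S_{\alpha\beta},\quad
h^\alpha_{ji}=\nabla_jQ_{i\alpha},\quad K^i_{\beta\alpha}=\nabla_\beta Q_{i\alpha},
\]
\[
\omega^\alpha_{ji}=h^\alpha_{ji}-h^\alpha_{ij},\qquad
\varkappa^i_{\beta\alpha}=K^i_{\beta\alpha}-K^i_{\alpha\beta}.
\]
The tensors $\omega$ and $\varkappa$ measure the nonintegrability of $\ker Q$ and $\operatorname{im}Q$. By \eqref{basic},
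\begin{equation}\label{square}
|S|^2=2m-2\la H,Q\ra=4\la\Ric,Q\ra=2\tr U=-2\tr V.
\end{equation}

\begin{lemma}\label{system}
We have $(D_\tau-\Delta)Z=\mathcal A*\nabla Z+\mathcal B*Z$, where $\mathcal A$ and $\mathcal B$ are universal smooth functions of $\Rm$ and $\nabla\Rm$.
\end{lemma}
\begin{proof}
Write $\Box=D_\tau-\Delta$. The three blocks of $\Rm(Q)$ are
\begin{equation}\label{RmQ}
R_{i\gamma j\gamma},\qquad R_{i\gamma\alpha\gamma},\qquad
P_{\alpha\beta}:=R_{\alpha\gamma\beta\gamma}=-\tfrac12V_{\alpha\beta}-R_{j\alpha j\beta}.
\end{equation}
So $\Box H=2\Rm(Q)+2\Rm(S)$ is linear in $(S,E)$. Since $Q$ is a smooth function of $H$, the tensors $\nabla Q$, $\Box Q$ and $\Box S$ have the form $\mathcal B*Z$. Commuting derivatives gives $\Box\nabla H=\nabla\Box H+\mathcal B*\nabla H$. Finally,
\[
\Box E=[\Box\Rm,Q]+[\Rm,\Box Q]-2[\nabla_p\Rm,\nabla_pQ],
\]
and $\Box\Rm$ is a linear combination of $\Rm$, $\Rm^2$ and $\Rm^\#$. Modulo $E$, the curvature operator is supported on the subalgebra $\mathfrak{so}(k)\oplus\mathfrak{so}(m)$, which commutes with $Q$. The same is then true of $\Rm^2$ and $\Rm^\#$. Hence $[\Box\Rm,Q]=\mathcal B*E$.
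\end{proof}

Fix $\tau_0\ge1$. Put $T=2\log100$ and $\tau_j=\tau_0+jT$, and let $d_j$, $B_j$ be the distance and the balls of $g(\tau_j)$. Define
\begin{gather*}
a_j(y)=\max_{\tau_j\le\tau\le\tau_{j+1}}|Z|(y,\tau),\\
\mathcal P_L(y,j)=\{(y',j'):d_j(y,y')\le L,\ j-L\le j'\le j\}.
\end{gather*}
We call $(y,j)$ \emph{$\delta$-good} if $y$ is the center of a $\delta$-neck at time $\tau_j$. For small $\delta$, Lemma~\ref{forward} shows that $a_j(y)$ is then defined and at most $1$.

\begin{proposition}\label{contraction}
For every $\theta\ge0$ there are $\delta_\theta>0$ and $L_\theta\in\mathbb N$ with the following property. If $j\ge L_\theta$ and every pair in $\mathcal P_{L_\theta}(y,j)$ is $\delta_\theta$-good, then
\[
e^{\theta jT}a_j(y)\le\tfrac12\max_{\mathcal P_{L_\theta}(y,j)}e^{\theta j'T}a_{j'}(y').
\]
\end{proposition}

\subsection{Ancient solutions of the linearized system}

This subsection proves Proposition~\ref{contraction}. Suppose it fails for a sequence of flows, indexed by $\nu$, with $\delta\to0$ and $L\to\infty$. Translate time so that $\tau_j=0$, and put $a=a^{(\nu)}=a_j(y)>0$. Then $a\to0$.

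By Lemma~\ref{forward}, the flows subconverge smoothly on $N\times\R^m\times(-\infty,T]$ in the neck charts at $y$. The limit has $Z=0$, so its endomorphism $H$ is independent of time. It is therefore the cylinder $g_N+e^\tau g_{\R^m}$. We write $z$ for the coordinate on $\R^m$.

The failure of the inequality gives $|Z|\le Cae^{-\theta\tau}$ on exhausting sets. By Lemma~\ref{system} and interior estimates, $Z/a$ subconverges smoothly to a solution $Z_\infty$ of the limiting linear system, with
\begin{equation}\label{growth}
Z_\infty\not\equiv0,\qquad|Z_\infty|\le Ce^{-\theta\tau}.
\end{equation}

\begin{lemma}\label{constant}
$Z_\infty$ is independent of $z$.
\end{lemma}
\begin{proof}
The limiting system is invariant under translations in $z$, so each $\partial_z^rZ_\infty$ solves it. Since $|\partial_{z^\alpha}|=e^{\tau/2}$, interior estimates give $|\partial_z^rZ_\infty|\le C_re^{(r/2-\theta)\tau}$. Every solution $Z'$ satisfies $(\partial_\tau-\Delta)|Z'|^2\le2C_0|Z'|^2$, with $C_0=C_0(N,n)$. By the maximum principle for bounded subsolutions,
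\[
\sup|\partial_z^rZ_\infty|(\tau)\le C_re^{C_0(\tau-\tau')}e^{(r/2-\theta)\tau'},\qquad\tau'<\tau.
\]
Take $r>2(\theta+C_0)$ and let $\tau'\to-\infty$. It follows that $Z_\infty$ is a polynomial in $z$. It is bounded at each time, hence constant in $z$.
\end{proof}

The distribution $\ker Q$ need not be integrable. The next lemma supplies an approximate leaf.

\begin{lemma}\label{leaf}
Fix $\tau$. There are graphs $N_\nu$ converging smoothly to $N\times\{0\}$ whose tangent planes are within $O(a)$ of $\ker Q$. Moreover, the limit of $\omega^\alpha/a$ is an exact two-form on $N$.
\end{lemma}
\begin{proof}
Write $\ker Q=\ker\vartheta$, where $\vartheta=dz-\eta$ and $\eta(\cdot,z)$ is an $\R^m$-valued one-form on $N$. Then $\eta\to0$ smoothly. By the implicit function theorem there is $u:N\to\R^m$, of mean zero and tending smoothly to zero, such that $\zeta=du-\eta(\cdot,u)$ is coclosed for $g_N$. Let $N_\nu$ be its graph, so that $\zeta$ is the pullback of $\vartheta$.

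On $\ker Q$ we have $d\vartheta(e_i,e_j)=-\vartheta([e_i,e_j])=\omega^\alpha_{ij}\vartheta(e_\alpha)$. On all planes we have $d\vartheta=o(1)$. Hence $d\zeta=\omega^\alpha\vartheta(e_\alpha)+o(1)*\zeta$. Since $N$ has no harmonic one-forms,
\[
\|\zeta\|_{W^{1,2k}}\le C\|d\zeta\|_{L^{2k}}\le Ca+o(1)\|\zeta\|_{L^{2k}}.
\]
Thus $\zeta=O(a)$ uniformly. The exact forms $e^{\tau/2}d\zeta^\alpha/a$ then converge uniformly to the limit of $\omega^\alpha/a$.
\end{proof}

In the next two statements, $U,V,h,K,\omega,\varkappa$ denote the limits of these tensors after division by $a$. By Lemma~\ref{constant} they are time-dependent tensors on $N$, with Greek indices serving as labels. Let $\overline V$ be the average of $V$ over $N$.

\begin{lemma}\label{linear}
The tensor $U$ is TT, and
\[
\partial_\tau U=\mathcal LU,\quad\partial_\tau V=\Delta V-\overline V,\quad
\partial_\tau\omega=\tfrac12\omega-dd^*\omega,\quad\partial_\tau\varkappa=-\varkappa.
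\]
If $V$, $\omega$ and $\varkappa$ vanish, then $K=0$, and each $h^\alpha$ is TT with $\mathcal Lh^\alpha=0$.
\end{lemma}
\begin{proof}
Each identity below is divided by $a$ and passed to the limit. Products of two defects disappear, and so do derivatives of defects in Greek directions. By \eqref{square}, $\tr U=\tr V=0$. From $\dv H=0$ we get
\begin{equation}\label{lindiv}
\nabla_jU_{ji}+K^i_{\alpha\alpha}=0,\qquad h^\alpha_{jj}=0.
\end{equation}
The Ricci identity for $Q$ reads
\begin{equation}\label{ricci}
R_{pqi\alpha}=\nabla_p\nabla_qQ_{i\alpha}-\nabla_q\nabla_pQ_{i\alpha}.
\end{equation}
In the limit it gives
\begin{equation}\label{lincurv}
R_{jli\alpha}=\nabla_jh^\alpha_{li}-\nabla_lh^\alpha_{ji},\qquad
R_{j\beta i\alpha}=\nabla_jK^i_{\beta\alpha},\qquad R_{\gamma\beta i\alpha}=0.
\end{equation}
Since $\Ric_{l\alpha}=0$, we obtain $\nabla_jh^\alpha_{lj}=0$. Since $R_{j\beta i\alpha}=R_{i\alpha j\beta}$, the one-forms $K_{\alpha\beta}+K_{\beta\alpha}$ are closed.

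The second Bianchi identity gives $\nabla_iR_{\alpha\gamma\beta\gamma}=\nabla_\alpha R_{i\gamma\beta\gamma}-\nabla_\gamma R_{i\alpha\beta\gamma}$. The connection terms here are products of $\nabla Q$ with curvature components that vanish on the cylinder, so they are $o(a)$. Hence the limit of $P$ is constant on $N$. By \eqref{RmQ} and \eqref{lincurv},
\begin{equation}\label{P}
P_{\alpha\beta}=-\tfrac12V_{\alpha\beta}-\nabla_jK^j_{\alpha\beta}=-\tfrac12\overline V_{\alpha\beta}.
\end{equation}
Taking the trace, the closed one-form $K_{\alpha\alpha}$ is coclosed, so it vanishes. Therefore $U$ is TT and $R_{i\gamma j\gamma}=0$.

The diagonal blocks of $D_\tau H=\Delta H+2\Rm(H)$ are now the equations for $U$ and $V$. The off-diagonal block is
\[
\xi^\alpha_i:=D_\tau Q_{i\alpha}=\nabla_jh^\alpha_{ji}=\nabla_j\omega^\alpha_{ji},
\]
that is, $\xi^\alpha=-d^*\omega^\alpha$. The variation of the connection gives
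\[
D_\tau\nabla_pQ_{i\alpha}=\nabla_pD_\tau Q_{i\alpha}-\tfrac12H_{pq}\nabla_qQ_{i\alpha}
-\tfrac12(\nabla_iH_{p\alpha}-\nabla_\alpha H_{pi}).
\]
For $p=j$ and $p=\beta$ this becomes
\[
\partial_\tau h^\alpha_{ji}=\nabla_j\xi^\alpha_i-\tfrac12h^\alpha_{ij},\qquad
\partial_\tau K^i_{\beta\alpha}=-\tfrac12\varkappa^i_{\beta\alpha}-\tfrac12\nabla_iV_{\alpha\beta}.
\]
The skew parts are the equations for $\omega$ and $\varkappa$.

Now suppose $V$, $\omega$ and $\varkappa$ vanish. Each $K_{\alpha\beta}$ is closed, and it is coclosed by \eqref{P}, so $K=0$. Each $h=h^\alpha$ is symmetric and TT. Consider
\[
\nabla_pR_{pli\alpha}=\nabla_i\Ric_{l\alpha}-\nabla_\alpha\Ric_{li}.
\]
The right side tends to $-\frac12h_{li}$. On the left, the only surviving connection term comes from differentiating $e_\alpha$, and it equals $\Rm(h)_{li}$. So the left side tends to
\[
\nabla_j(\nabla_jh_{li}-\nabla_lh_{ji})+\Rm(h)_{li}=\Delta h_{li}-\tfrac12h_{li}+2\Rm(h)_{li}.
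\]
Hence $\mathcal Lh=0$.
\end{proof}

The linear equations have many solutions obeying the bound in \eqref{growth}. They are excluded by a constraint of second order.

\begin{lemma}\label{quadratic}
The limit satisfies
\begin{equation}\label{constraint}
\frac12\Bigl(\frac d{d\tau}+1\Bigr)\int_N\bigl(|U|^2+|V|^2\bigr)
=\int_N\bigl(|\overline V|^2+|\omega|^2+|\varkappa|^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We work on the approximating flows, where the letters have their original meaning, and compute $\mathcal K=R_{i\alpha i\alpha}$ in two ways. Let $\bar\nabla$ be the block diagonal part of the Levi-Civita connection. Its torsion, and its curvature on mixed planes $e_i\wedge e_\alpha$, are $O(a)$.

Call a tensor \emph{quadratic} if it is bilinear in $Z$ and the derivatives of $Z$, with coefficients that are universal functions of the curvature and its derivatives. After division by $a^2$, such a tensor converges smoothly to a limit independent of $z$. So its $\bar\nabla_\alpha$-derivatives are $o(a^2)$.

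First apply $\partial_\tau-\Delta$ to $\la H,Q\ra=m-\frac12|S|^2$. We have $\la H,\nabla_pQ\ra=\la H,D_\tau Q\ra=0$, and $\la\Rm(Q),Q\ra=\frac14|S|^2-\mathcal K$ by \eqref{square}. Hence
\begin{equation}\label{K1}
2\mathcal K=\tfrac12(\partial_\tau-\Delta+1)|S|^2+2\la S,\Rm(Q)\ra-\la\nabla H,\nabla Q\ra.
\end{equation}
In particular $\mathcal K$ is quadratic, and so is $R_{ijij}-\frac k2=-\frac14|S|^2-\mathcal K$.

Second, contracting \eqref{ricci} gives Walczak's formula \cite{Walczak},
\begin{equation}\label{K2}
\mathcal K=\bar\nabla_iK^i_{\alpha\alpha}-\bar\nabla_\alpha h^\alpha_{ii}
-h^\alpha_{ij}h^\alpha_{ji}-K^i_{\alpha\beta}K^i_{\beta\alpha}.
\end{equation}
We show that the two divergences contribute $o(a^2)$ to the integral over $N_\nu$. Put $W^\alpha_i=R_{jij\alpha}=-R_{\gamma i\gamma\alpha}$. By \eqref{lincurv}, $W$ and its derivatives are $o(a)$. In the Bianchi identity $\nabla_\alpha R_{ijij}=2\nabla_iR_{jij\alpha}$, the left side is quadratic. Modulo quadratic terms, the right side is
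\[
2\bar\nabla_iW^\alpha_i-2h^\alpha_{il}R_{jijl},
\]
and $R_{jijl}-\frac12\delta_{il}$ is linear in $Z$. Therefore $h^\alpha_{ii}-2\bar\nabla_iW^\alpha_i$ is quadratic. Apply $\bar\nabla_\alpha$ and commute derivatives. The commutator is $O(a)(|W|+|\bar\nabla W|)$, so
\[
\bar\nabla_\alpha h^\alpha_{ii}=2\bar\nabla_i\bar\nabla_\alpha W^\alpha_i+o(a^2).
\]
The two divergence terms in \eqref{K2} thus add up to $\bar\nabla_iX_i+o(a^2)$, where $X_i=K^i_{\alpha\alpha}-2\bar\nabla_\alpha W^\alpha_i$. This section of $\ker Q$ is $o(a)$ in $C^1$, because $K_{\alpha\alpha}/a\to0$ by the proof of Lemma~\ref{linear}. By Lemma~\ref{leaf},
\[
\bar\nabla_iX_i=\dv_{N_\nu}X+o(a^2)
\]
along $N_\nu$, and the part of $X$ normal to $N_\nu$ is $o(a^2)$. The mean curvature of $N_\nu$ is bounded, so the divergence theorem gives $\int_{N_\nu}\bar\nabla_iX_i=o(a^2)$.

Now integrate \eqref{K1} and \eqref{K2} over $N_\nu$, divide by $a^2$, and pass to the limit. By \eqref{P} and $R_{i\gamma j\gamma}=o(a)$, the term $2\la S,\Rm(Q)\ra$ contributes $-\int|\overline V|^2$. The term $\la\nabla H,\nabla Q\ra$ contributes $2\int(|h|^2+|K|^2)$. Since $2|h|^2-2h^\alpha_{ij}h^\alpha_{ji}=|\omega|^2$, and likewise for $K$, we obtain \eqref{constraint}.
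\end{proof}

\begin{proof}[Proof of Proposition~\ref{contraction}]
Expand $U,V,\omega,\varkappa$ in eigensections of the self-adjoint operators of Lemma~\ref{linear}. By \eqref{growth}, each is a finite sum of orthogonal modes with time factors $e^{\mu\tau}$, $\mu\ge-\theta$. By the spectral facts in Section~\ref{sec:prelim}, the modes of $V$ have $\mu<-\frac12$, and those of the exact forms $\omega^\alpha$ have $\mu\le-\frac12$. The tensor $\varkappa$ has $\mu=-1$. So \eqref{constraint} reads
\[
\sum_\mu\bigl(\mu+\tfrac12\bigr)\bigl(\|U_\mu\|^2+\|V_\mu\|^2\bigr)e^{2\mu\tau}
=\sum_{\mu\le-1/2}c_\mu e^{2\mu\tau},\qquad c_\mu\ge0.
\]
Compare coefficients. All $c_\mu$ vanish, and $U_\mu=V_\mu=0$ unless $\mu=-\frac12$. Hence $V$, $\omega$ and $\varkappa$ vanish. By Lemma~\ref{linear}, $K=0$, and the TT tensors $U$ and $h^\alpha$ satisfy
\[
\mathcal LU=-\tfrac12U,\qquad\mathcal Lh^\alpha=0.
\]
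They vanish because $N$ is nonresonant. With \eqref{lincurv} this gives $Z_\infty=0$, contradicting \eqref{growth}.
\end{proof}

\subsection{Persistence of necks}

We use the case $\theta=0$ first, to improve the quality of a neck. We decrease $\delta_0$ as needed, depending only on $N$ and $n$.

\begin{lemma}\label{improve}
For every $\eps>0$ there is $L(\eps)\in\mathbb N$ with the following property. If $j\ge L(\eps)$ and every pair in $\mathcal P_{L(\eps)}(y,j)$ is $\delta_0$-good, then $(y,j)$ is $\eps$-good.
\end{lemma}
\begin{proof}
Take a sequence with $L\to\infty$, and translate time so that $\tau_j=0$. The flows based at $y$ subconverge to a complete ancient flow $X$ of bounded curvature. Its base point is the center of a $2\delta_0$-neck at the times $0,-T,-2T,\dots$. It suffices to show that $X=N\times\R^m$.

Iterating Proposition~\ref{contraction} with $\theta=0$ shows that $Z=0$ on $X$. So the universal cover is $N'\times(Y,e^\tau g_Y)$, with $N'$ compact and Einstein. Since the curvature stays bounded as $\tau\to-\infty$, we have $Y=\R^m$.

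Lift the neck $\psi$ at one of these times to $\tilde\psi:\widetilde N\times\B_{1/(2\delta_0)}\to N'\times\R^m$. This map nearly preserves the two factors, since they are the Ricci eigenspaces. So it induces a covering $\widetilde N\to N'$, which is a diffeomorphism. Its image contains $N'\times\B$, where $\B$ is the $g(\tau)$-unit ball of $\R^m$ about the lifted base point. The finite group $\pi_1(N)$ acts on $\R^m$ by isometries that move every point of $\B$ by less than $\frac1{10}$. Hence it acts trivially on $\R^m$.

For $\tau$ very negative, any given deck transformation of $X$ sends the lifted base point into $N'\times\B$. Since $\psi$ is injective, that transformation comes from $\pi_1(N)$. Thus $X=(N'/\pi_1(N))\times\R^m$. The first factor is an Einstein metric on $N$ close to $g_N$, and Theorem~\ref{koiso} finishes the proof.
\end{proof}

\begin{theorem}\label{decay}
There is $\eps_0=\eps_0(N,n)>0$ with the following property. If $x$ is the center of an $\eps_0$-neck at time $\tau_0\ge1$, then for all $r,\theta\ge0$ and $\tau\ge\tau_0$,
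\[
|\nabla^r\Rm|(x,\tau)\le C_r,\qquad|\nabla^rZ|(x,\tau)\le C_{r,\theta}\,e^{-\theta(\tau-\tau_0)}.
\]
The constants depend only on $N,n,r,\theta$. Moreover, for each $\delta>0$, the pair $(x,j)$ is $\delta$-good for all large $j$.
\end{theorem}
\begin{proof}
\emph{Step 1. The neck persists.} By Lemma~\ref{forward}, choose $\eps_1$ so that $(y,j+1)$ is $\delta_0$-good whenever $(y,j)$ is $\eps_1$-good. Put $D=\operatorname{diam}N$ and $\rho_j=2^j(10D+2L(\eps_1))$. We claim that for all $j$,
\begin{equation}\label{good}
(y,j)\text{ is $\delta_0$-good for every }y\in B_j(x,\rho_j).
\end{equation}

We first note that \eqref{good} for the index $j$ implies
\begin{equation}\label{distance}
d_j(x,y)\le\tfrac1{20}d_{j+1}(x,y)+3D<\tfrac12\rho_j,\qquad y\in B_{j+1}(x,\rho_{j+1}).
\end{equation}
Indeed, cut a minimizing $g(\tau_{j+1})$-geodesic from $x$ to $y$ into at most $1+d_{j+1}(x,y)/(100D)$ arcs of length at most $100D$. On the cylinder, the ends of such an arc have $d_j$-distance at most $2D$, by the choice of $T$. Inductively, each arc starts in $B_j(x,\rho_j)$. So by Lemma~\ref{forward} its ends have $d_j$-distance at most $3D$, if $\delta_0$ is small.

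For $j\le L(\eps_1)$, \eqref{good} follows from Lemma~\ref{forward} when $\eps_0$ is small. Suppose it holds up to some $j\ge L(\eps_1)$, and let $y\in B_j(x,\rho_j/2)$. The balls are nested by \eqref{distance}, so every pair in $\mathcal P_{L(\eps_1)}(y,j)$ is $\delta_0$-good. By Lemma~\ref{improve}, $(y,j)$ is $\eps_1$-good, and so $(y,j+1)$ is $\delta_0$-good. With \eqref{distance}, this proves \eqref{good} for $j+1$.

Since $\rho_j\to\infty$, Lemma~\ref{improve} gives more. For each $\delta$ there is $j(\delta)$ such that $(y,j)$ is $\delta$-good whenever $j\ge j(\delta)$ and $y\in B_j(x,\rho_j/2)$.

\emph{Step 2. Decay.} Fix $\theta$, and put $L=L_\theta$ and $b(y,j)=e^{\theta jT}a_j(y)$. Suppose $d_{j_0}(x,y_0)\le1$ and $b(y_0,j_0)\ge1$. As long as Proposition~\ref{contraction} applies, choose
\[
(y_{r+1},j_{r+1})\in\mathcal P_L(y_r,j_r),\qquad b(y_{r+1},j_{r+1})\ge2b(y_r,j_r).
\]
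Then $2^r\le e^{\theta j_rT}$, so $r\le C_\theta j_r$. By \eqref{distance} and induction,
\[
d_{j_r}(x,y_r)+L\le4D+1+(r+1)L\le C'_\theta(1+j_r).
\]
The radii $\rho_j$ grow exponentially. So there is $J_\theta\ge j(\delta_\theta)+L$ such that the right side is less than $\rho_{j_r}/2$ whenever $j_r\ge J_\theta$. In that case Step 1 shows that the construction can be continued. Since $r\le C_\theta j_0$, it reaches an index $j_r<J_\theta$ after finitely many steps. Hence $b(y_0,j_0)\le e^{\theta J_\theta T}$.

This proves the decay of $|Z|$ on a $g(\tau)$-ball of fixed radius about $x$. By \eqref{good}, Lemmas~\ref{epsreg} and~\ref{forward}, and Shi's estimates, all curvature derivatives are bounded there. Since $\theta$ is arbitrary, interpolation gives the decay of $\nabla^rZ$.
\end{proof}

\section{Rigidity and classification}\label{sec:rigidity}

It remains to turn rapid decay into vanishing. Let $g(\tau)$, $\tau\ge\tau_0\ge0$, solve \eqref{flow} with $R=k/2$ on a manifold $\Omega$, which need not be complete. For a time-independent map $\pi:\Omega\to(Y^m,g_Y)$, put
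\begin{gather*}
s=e^{-\tau/2},\qquad F=s^{-1}d\pi,\qquad\gamma=F^*F,\qquad G=FF^*,\\
A=G-I,\qquad\Theta=\tr\nabla F,\qquad\mathcal E=|H-\gamma|^2+|\nabla F|^2.
\end{gather*}
Adjoints and norms use $g(\tau)$ and $g_Y$. For the projection of $N\times(Y,e^\tau g_Y)$ onto a Ricci-flat $Y$, both $A$ and $\mathcal E$ vanish.

\subsection{The limiting fibration}

Call a tensor \emph{negligible} if it and all its covariant derivatives are $O(e^{-\theta\tau})$ for every $\theta$, locally uniformly.

\begin{proposition}\label{fibration}
Suppose a flow with constant scalar curvature contains an $\eps$-neck at time $\tau_0\ge1$, with $\eps$ small in terms of $N$ and $n$. Pull the flow back to $\widetilde N\times\B_2$. Then there are a nonempty open subset $\Omega$, a Ricci-flat manifold $(Y^m,g_Y)$, and a proper submersion $\pi:\Omega\to Y$ for which $A$, $H-\gamma$ and $\nabla F$ are negligible.
\end{proposition}
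\begin{proof}
Theorem~\ref{decay} applies at every point of $N\times\B_2$. So $S$, $\nabla H$ and $\partial_\tau H$ are negligible, where $H$ is viewed as an endomorphism. The metrics change at most exponentially, and the time derivative of the connection is linear in $\nabla H$. By induction on the order of differentiation, the Christoffel symbols in fixed coordinates stay bounded with all derivatives. Negligibility may therefore be tested in fixed coordinates. In particular $H$ converges to a smooth projection $Q_\infty$ of rank $m$, and $H-Q_\infty$ and $\nabla Q_\infty$ are negligible.

For time-independent sections $v,w$ of $\ker Q_\infty$, the vector field $Q_\infty[v,w]$ is both time-independent and negligible. So $\ker Q_\infty$ is integrable. By Theorem~\ref{decay},
\[
|Q_\infty-H(\tau_0+\sigma)|_{g(\tau_0)}\le C(N,n)e^{-\sigma}.
\]
Choose $\sigma$ large and then $\eps$ small. By Lemma~\ref{forward}, $\ker Q_\infty$ is then as close to $T\widetilde N$ as we wish.

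Thus $\ker Q_\infty$ is a flat connection on $\widetilde N\times\B_2\to\widetilde N$, and paths of any prescribed bounded length can be lifted from points of $\widetilde N\times\B_1$. Since $\widetilde N$ is compact and simply connected, loops of bounded length contract through loops of bounded length. So, for a fixed $p\in\widetilde N$, the leaves through $\{p\}\times\B_1$ are graphs over $\widetilde N$. Let $\Omega$ be their union, and let $\pi:\Omega\to Y=\B_1$ be the map that labels them. It is a proper submersion.

Put $G^{ab}=e^\tau\la d\pi^a,d\pi^b\ra$. Since $d\pi\circ Q_\infty=d\pi$,
\[
\partial_\tau G^{ab}=e^\tau\la d\pi^a\circ(Q_\infty-H),d\pi^b\ra.
\]
Hence $G^{ab}$ converges, with negligible error, to a positive definite matrix. For $v\in\ker Q_\infty$, the quantity $\nabla^2\pi^a(w,v)=d\pi^a((\nabla_wQ_\infty)v)$ is negligible. So the limiting matrix is constant on leaves, and its inverse defines a metric $g_Y$. For this metric $A$ is negligible.

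Up to negligible errors, $H$ and $\gamma$ both equal the orthogonal projection with kernel $\ker Q_\infty$. So $H-\gamma$ and $\nabla\gamma$ are negligible. The same holds for $\nabla F$, because
\[
2\la\nabla_pF_q,F_r\ra=\nabla_p\gamma_{qr}+\nabla_q\gamma_{pr}-\nabla_r\gamma_{pq}.
\]
Finally, the Weitzenb\"ock formula for maps reads
\[
\Delta F-\nabla\Theta=F\circ\Ric-s^2R^Y(F\,\cdot\,,F_p)F_p.
\]
The left side and $F\circ\Ric=\frac12F\circ(Q_\infty-H)$ are negligible. Hence the time-independent tensor $\Ric_Y$ is negligible, and so it vanishes.
\end{proof}

\subsection{A weighted estimate}

\begin{proposition}\label{continuation}
Let $\pi:\Omega\to Y^m$ be proper, with $Y$ Ricci-flat. Suppose $|A|^2+\mathcal E=O(e^{-\theta\tau})$ for every $\theta$, locally uniformly. Let $\tau_*\in(\tau_0,\infty]$. If $\tau_*$ is finite, suppose also that $A$ and $\mathcal E$ vanish for $\tau\ge\tau_*$. Then there are $\tau'<\tau_*$ and a nonempty open set $\Omega'\subset\Omega$ such that $\mathcal E=0$ on $\Omega'\times(\tau',\tau_*)$.
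\end{proposition}
\begin{proof}
We work over a precompact neighborhood of a point $y_0\in\pi(\Omega)$. There $G$ and $\Rm_Y$ are bounded, and the constants $C$ depend only on $n$, the bound for $G$, and the geometry of this neighborhood. Put $w=|A|^2+|\Theta|^2$.

\emph{Step 1. Pointwise identities.} Since $|H|^2=m$ and $|\gamma|=|G|$,
\begin{equation}\label{trA}
\partial_\tau\tr A=2\la\Ric,\gamma\ra=\tfrac12\bigl(|H-\gamma|^2-|A|^2\bigr).
\end{equation}
By \eqref{basic}, $g^{pq}\partial_\tau\Gamma^r_{pq}=0$. Hence
\[
\partial_\tau A=-AG+F(\gamma-H)F^*,\qquad\partial_\tau\Theta=\tfrac12\Theta-H_{pq}\nabla_pF_q,
\]
and consequently
\begin{equation}\label{w}
|\partial_\tau w|\le C\bigl(w+\sqrt{w\mathcal E}\bigr).
\end{equation}
The Bochner formula of Eells and Sampson \cite{ES} gives
\[
|\nabla F|^2+\la\Ric,\gamma\ra=|\Theta|^2+s^2\la\Rm_Y(G),G\ra+\dv\bigl(\tfrac12\nabla\tr A-F^*\Theta\bigr).
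\]
As $Y$ is Ricci-flat, $\la\Rm_Y(G),G\ra=\la\Rm_Y(A),A\ra$. By \eqref{trA},
\begin{equation}\label{bochner}
\tfrac14\mathcal E\le Cw+\dv\bigl(\tfrac12\nabla\tr A-F^*\Theta\bigr).
\end{equation}

\emph{Step 2. Integration in space.} Let $0\le\phi\in C_c^\infty(Y)$, with gradient $D\phi$ and Hessian $D^2\phi$. We regard $\phi$ as a function on $\Omega$, so that
\[
\nabla\phi=sF^*D\phi,\qquad\Delta\phi=s\la\Theta,D\phi\ra+s^2\la G,D^2\phi\ra.
\]
Integrals over $\Omega$ use the fixed measure $d\mu$. Define
\[
J(\tau)=\int_\Omega\la\Theta,D\phi\ra=-s\int_\Omega\la G,D^2\phi\ra.
\]
Multiplying \eqref{bochner} by $\phi$ and integrating, we get
\begin{equation}\label{integrated}
\frac14\int_\Omega\phi\mathcal E\le C\int_\Omega(\phi+s|D\phi|)w
+\frac{s^2}2\int_\Omega\tr A\,\la G,D^2\phi\ra+sJ.
\end{equation}

The term $J$ is linear in $\Theta$, but it obeys an equation with a quadratic source. Since $J/s\to0$ and $G\to I$, we have $\int_\Omega\tr D^2\phi=0$. Hence also $J=-s\int_\Omega\la A,D^2\phi\ra$. Integrating by parts with $\dv\gamma=F^*\Theta+\frac12\nabla\tr A$ gives
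\[
\int_\Omega\la\gamma_{pq}\nabla_pF_q,D\phi\ra
=-\int_\Omega\la G\Theta,D\phi\ra+\frac1{2s}\int_\Omega\tr A\,\Delta\phi-s\int_\Omega\la G^2,D^2\phi\ra.
\]
Write $G=I+A$ and $G^2=I+2A+A^2$. The linear parts of the first and third terms add up to $-J+2J=J$. Insert this in the equation for $\partial_\tau\Theta$, with $H=\gamma+(H-\gamma)$. The result is
\begin{equation}\label{J}
\bigl|J'+\tfrac12J\bigr|\le C\int_\Omega|D\phi|(\mathcal E+w)+Cs\int_\Omega|D^2\phi|\bigl(w+|\tr A|\bigr).
\end{equation}

\emph{Step 3. Weights.} Let $\rho=d_Y(y_0,\cdot)^2$, and fix $\rho_1>0$ so small that $\rho$ is smooth near the compact set $\{\rho\le2\rho_1\}$. For $\lambda\ge1$, let $\phi$ be $e^{-\lambda\rho}$ times a fixed cutoff that is supported in this set and equals $1$ on $\{\rho\le\rho_1\}$. On $\{\rho\le\rho_1\}$,
\begin{equation}\label{phi}
|D\phi|\le C\lambda\phi,\qquad-C\lambda\phi\,g_Y\le D^2\phi\le C\lambda^2\phi\,g_Y.
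\end{equation}
Elsewhere, $\phi$ and its first two derivatives are bounded by $C\lambda^2e^{-\lambda\rho_1}$.

For $\Lambda\ge4$, put
\[
\chi=\exp(\Lambda\tau-2\Lambda\lambda s),\qquad b=\chi'/\chi=\Lambda(1+\lambda s).
\]
Each $q\in\{1,b,s/b\}$ satisfies $q'\ge-\frac12q$, so $(\chi q)'\ge\frac12\chi qb$. Therefore, for every locally Lipschitz $u\ge0$ decaying faster than any exponential,
\begin{equation}\label{hardy}
\int_{\tau_0}^\infty\chi qb\,u\,d\tau\le2\int_{\tau_0}^\infty\chi q\,(-u')_+\,d\tau.
\end{equation}
Write $\|u\|=\int_{\tau_0}^\infty\int_{\{\rho\le\rho_1\}}\chi\phi|u|\,d\mu\,d\tau$. From \eqref{hardy} with $q=b$ and \eqref{w},
\[
\|b^2w\|\le C\Lambda^{-1}\|b^2w\|+C\|b^2w\|^{1/2}\|\mathcal E\|^{1/2}.
\]
Also apply \eqref{hardy} to $|\tr A|$ with $q=1$, and to $(\tr A)_+$ with $q=b$. In the second case use $-\partial_\tau\tr A\le\frac12w$, which follows from \eqref{trA}. For $\Lambda$ large, independently of $\lambda$, we obtain
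\begin{equation}\label{absorb}
\|b^2w\|+\|b\tr A\|+\|b^2(\tr A)_+\|\le C\|\mathcal E\|.
\end{equation}

\emph{Step 4. Conclusion.} Put $s_*=e^{-\tau_*/2}$, which is $0$ if $\tau_*=\infty$. All integrands vanish for $s<s_*$ and decay faster than any exponential. So, after integration against $\chi$, the contribution of $\{\rho>\rho_1\}$ to \eqref{integrated} and \eqref{J} is at most
\[
\mathcal O=C'\lambda^2e^{-\lambda(\rho_1+2\Lambda s_*)},
\]
where $C'$ may depend on $\Lambda$ and the flow, but not on $\lambda$.

Note that $\lambda s\le b/\Lambda$ and $s\le1$. Apply \eqref{hardy} to $|J|$ with $q=s/b$, and use \eqref{J}, \eqref{phi} and \eqref{absorb}:
\[
\int_{\tau_0}^\infty\chi s|J|\,d\tau\le\frac C\Lambda\|\mathcal E+w\|+\frac C{\Lambda^2}\bigl\|b(w+|\tr A|)\bigr\|+C\mathcal O
\le\frac C\Lambda\|\mathcal E\|+C\mathcal O.
\]
The lower Hessian bound in \eqref{phi} is only linear in $\lambda$. Since $G\ge0$, on $\{\rho\le\rho_1\}$ we have
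\begin{align*}
s^2\tr A\,\la G,D^2\phi\ra&\le C\phi\bigl(\lambda^2s^2(\tr A)_++\lambda s^2|\tr A|\bigr)\\
&\le\frac C\Lambda\,\phi\bigl(b^2(\tr A)_++b|\tr A|\bigr).
\end{align*}
Integrating \eqref{integrated} against $\chi$ and using \eqref{absorb} now gives
\[
\|\mathcal E\|\le C\Lambda^{-1}\|\mathcal E\|+C\mathcal O.
\]
Fix $\Lambda$ large, so that $\|\mathcal E\|\le C\mathcal O$ for all $\lambda\ge1$. On $\{\rho\le\rho_1\}$ the weight satisfies $\chi\phi\ge e^{-\lambda(\rho+2\Lambda s)}$. Letting $\lambda\to\infty$, we conclude that $\mathcal E=0$ wherever $s>s_*$ and $\rho+2\Lambda(s-s_*)<\rho_1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{neck}]
Suppose $\mathcal E=0$ on an open set at a time $\tau>0$. There $H=\gamma$ is parallel and has rank at most $m$. Since $\tr H=|H|^2=m$, equality in Cauchy--Schwarz shows that $H$ is a projection. By Theorem~\ref{analytic},
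\begin{equation}\label{parallel}
\nabla H=0,\qquad H^2=H
\end{equation}
then hold on all of $M$ at that time. Thus Propositions~\ref{fibration} and~\ref{continuation}, with $\tau_*=\infty$, give \eqref{parallel} for all large $\tau$.

Let $\tau_*\ge0$ be the smallest number such that \eqref{parallel} holds on $[\tau_*,\infty)$. On this interval $Z=0$, so $H$ is independent of time as an endomorphism. By the de Rham theorem, the universal cover is $N'\times(Y,e^\tau g_Y)$ for $\tau\ge\tau_*$, with $N'$ compact Einstein and $Y$ Ricci-flat. The projection onto $Y$ is proper, and it has $A=0$ and $\mathcal E=0$ for $\tau\ge\tau_*$. If $\tau_*>0$, Proposition~\ref{continuation}, applied on the time interval $[0,\infty)$, extends \eqref{parallel} to earlier times. Hence $\tau_*=0$.

By Theorem~\ref{decay}, the flow contains $\delta$-necks for every $\delta>0$. As in Lemma~\ref{improve}, their lifts give diffeomorphisms $\widetilde N\to N'$ whose bi-Lipschitz constants tend to $1$. So $N'$ is isometric to $\widetilde N$.
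\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $m=0$, the flow is a fixed Einstein metric in dimension two or three, and there is nothing to prove. Otherwise, Proposition~\ref{existence} gives $k\in\{2,3\}$ and arbitrarily fine necks modelled on one Einstein manifold $N^k$. This manifold is a spherical space form, so it is nonresonant by Lemma~\ref{examples}. Theorem~\ref{neck} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{shrinker}]
Since $|\nabla f|^2-f$ is constant, $\nabla f$ has at most linear growth and is complete. So $\phi_\tau^*g$ is a flow with constant scalar curvature, and all its slices are isometric to $(M,g)$.

In case (i), Theorem~\ref{neck} splits the universal cover as $\widetilde N\times Y$. By \eqref{soliton}, the restriction of $f$ to a slice $\{p\}\times Y$ has Hessian $\frac12g_Y$. A complete manifold with such a function is Euclidean \cite{PW}. The covering is finite by \cite{Wylie}.

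In case (ii), Proposition~\ref{existence} gives a pointed limit $N\times\R^{n-k}$ of $M$. By (i), $N$ must be resonant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCCD} R. Bamler, C. Cifarelli, R. Conlon and A. Deruelle, \emph{A new complete two-dimensional shrinking gradient K\"ahler--Ricci soliton}, Geom. Funct. Anal. 34 (2024).
\bibitem{Bamler-Lai} R. Bamler and Y. Lai, \emph{Cylindrical Ricci flows and the PDE-ODI principle}, arXiv:2611.29246.
\bibitem{Besse} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{CC} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below I, II}, J. Differential Geom. 46 (1997) and 54 (2000).
\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).
\bibitem{Chen-Zhu} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).
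\bibitem{Cheng-Zhou} X. Cheng and D. Zhou, \emph{Rigidity of four-dimensional gradient shrinking Ricci solitons}, J. Reine Angew. Math. 802 (2023).
\bibitem{CM} T. Colding and W. Minicozzi, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.
\bibitem{ES} J. Eells and J. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964).
\bibitem{FR} M. Fern\'andez-L\'opez and E. Garc\'\i a-R\'\i o, \emph{On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Hamilton} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995).
\bibitem{Horacio} M. Hor\'acio, \emph{Rigidity of shrinking Ricci solitons with low-dimensional focal sets}, arXiv:2611.02740.
\bibitem{Kahler} M. Hor\'acio, W. Li, J. Ou, G. Wu and D. Zhou, \emph{Rigidity of K\"ahler--Ricci solitons with constant scalar curvature}, arXiv:2610.11935.
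\bibitem{Kot-an} B. Kotschwar, \emph{A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow}, Bull. Lond. Math. Soc. 45 (2013).
\bibitem{Kot-hol} B. Kotschwar, \emph{Ricci flow and the holonomy group}, J. Reine Angew. Math. 690 (2014).
\bibitem{KW} B. Kotschwar and L. Wang, \emph{A uniqueness theorem for asymptotically cylindrical shrinking Ricci solitons}, arXiv:1712.03185.
\bibitem{LLOQWZ} F. Li, W. Li, J. Ou, Y. Qu, G. Wu and D. Zhou, \emph{Rigidity of constant-scalar-curvature Ricci shrinkers with totally geodesic focal set}, arXiv:2610.37151.
\bibitem{LOQW1} F. Li, J. Ou, Y. Qu and G. Wu, \emph{Rigidity of five-dimensional shrinking gradient Ricci solitons with constant scalar curvature}, arXiv preprint, 2024.
\bibitem{LOQW2} F. Li, J. Ou, Y. Qu and G. Wu, \emph{Rigidity of five-dimensional shrinking gradient Ricci solitons with constant scalar curvature II}, arXiv preprint, 2025.
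\bibitem{LQW} F. Li, Y. Qu and G. Wu, \emph{Rigidity of shrinking gradient Ricci soliton with constant scalar curvature}, arXiv:2608.20040.
\bibitem{Naber} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010).
\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{PW} P. Petersen and W. Wylie, \emph{Rigidity of gradient Ricci solitons}, Pacific J. Math. 241 (2009).
\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).
\bibitem{Walczak} P. Walczak, \emph{An integral formula for a Riemannian manifold with two orthogonal complementary distributions}, Colloq. Math. 58 (1990).
\bibitem{Wylie} W. Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. 136 (2008).
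\bibitem{Ye} R. Ye, \emph{On the $l$-function and the reduced volume of Perelman I}, Trans. Amer. Math. Soc. 360 (2008).
\end{thebibliography}

\end{document}
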